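\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dt}[1]{|#1|_{\T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}

\title{Inference of the period of seasonal long-memory aggregate time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The seasonal period of a time series may be unknown, and it need not be a multiple of the interval over which the data are aggregated. We study aggregates of a seasonal autoregressive fractionally integrated moving-average (SARFIMA) process in this situation. When the period is irrational on the aggregate scale, the limiting model has a dense set of spectral poles. For almost every period, we derive the joint limit law of the Gaussian maximum likelihood estimator of the period and the other parameters. A single unknown pole is known to be estimable at rate $N$, the sample size, with non-standard limiting behavior. In contrast, if the regular and seasonal memory parameters satisfy $d>-1/4$ and $D>0$, the estimator of the period is asymptotically normal and efficient at rate $N^{1+3D/(2+2d)}$. This can exceed the rate $N^{3/2}$ for a deterministic sinusoid. If $D-3/4<d<-1/4$, the optimal rate is $N^{1+4D/(3+4d)}$, and the limit is the maximizer of a fractional Brownian motion with drift. The other parameters are estimated as well as if the period were known. As an application, we find the aggregation size up to which the period can be recovered exactly on the original time scale.
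\end{abstract}

\noindent\emph{Keywords:} aliasing; Diophantine approximation; fractional Brownian motion; local asymptotic normality; seasonal long memory; temporal aggregation; unknown pole

\section{Introduction}

The interval over which a series is aggregated is usually set by the calendar or by a recording device, and it need not divide the seasonal period. For example, a year has about 52.18 weeks, and the principal lunar tide repeats every 12.42 hours. Seasonal patterns that do not fit the sampling interval are a familiar difficulty in seasonal adjustment (see Proietti and Pedregal~\cite{PP}, Webel~\cite{We}). In physical applications the period may also be the main unknown.

Man and Tiao~\cite{MT} and Tsai and Chan~\cite{TC} studied the aggregates of long-memory series as the aggregation size grows. Chan and Tsai~\cite{CT} extended this theory to SARFIMA processes. They obtained a limiting aggregate model and proved that its Whittle estimator is consistent and asymptotically normal. Their periods are known multiples of the aggregation size. For a fixed aggregation size, del Barrio Castro and Rachinger~\cite{BR} described the frequencies to which aggregation moves the seasonal poles.

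Likelihood theory for long memory has been developed for finitely many poles. For poles at known frequencies, see Dahlhaus~\cite{Da}, Hosoya~\cite{Ho}, Palma and Chan~\cite{PC}, Cohen et al.~\cite{Co} and Chong and Mies~\cite{CM}. For one pole at an unknown frequency, Giraitis, Hidalgo and Robinson~\cite{GHR} proved that a Gaussian estimator of the frequency converges at rate $N$, and discussed its non-standard limiting behavior. Hidalgo and Soulier~\cite{HS} and Hidalgo~\cite{Hi} treated semiparametric versions of that problem; the latter obtained a normal limit at a slower rate. The faster rate $N^{3/2}$ is classical for smooth deterministic periodic signals in noise (Hannan~\cite{Ha}, Hall, Reimann and Rice~\cite{HRR}; see also Serra~\cite{Se}).

This paper has two aims. The first is to extend the limiting aggregate model to arbitrary real periods, with a bound on its distance from the law of the actual aggregates. The second, and main, aim is to determine how well an unknown period can be estimated. We find the optimal rate and the limit law of the global maximum likelihood estimator. The rate is polynomially faster than $N$, and every exponent between 1 and 2 occurs. The limit law changes type at $d=-1/4$.

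The gain comes from aliasing. Aggregation folds all harmonics of the seasonal frequency into $(-\pi,\pi]$. If the period is a multiple of the aggregation size, they fall on finitely many frequencies, where the strong ones hide the weak ones. For a typical period they remain distinct. More of them become visible as $N$ grows, and the $j$th harmonic moves $j$ times as fast as the first when the period changes.

Section~\ref{s2} recalls the SARFIMA model, and Section~\ref{s3} treats its aggregates. The main result is in Section~\ref{s4}. Section~\ref{s5} applies it to exact recovery of the period, and Section~\ref{s6} lists what remains open. The proofs are in the Appendix.

\section{The SARFIMA model}\label{s2}

Let $B$ be the backward shift and $\{\varepsilon_t\}$ Gaussian white noise with variance $\sigma_\varepsilon^2$. We consider the zero-mean model with one integer period $s$,
\begin{equation}\label{sarfima}
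\phi(B)\Phi(B^s)(1-B)^{r+d}(1-B^s)^{D}Y_t=\vartheta(B)\Psi(B^s)\varepsilon_t ;
\end{equation}
see Porter-Hudak~\cite{Po} and Chan and Tsai~\cite{CT}. The four polynomials equal 1 at the origin and have no roots in the closed unit disc. The integer $r\ge0$ is known, and
\[
0<D<1/2,\qquad 0<d+D<1/2 .
\]
Thus $(1-B)^rY_t$ is stationary, with both regular and seasonal long memory. We write
\[
a=2r+2d+2,\qquad b=2D,\qquad b_0=2d+2D,
\]
so that $b,b_0\in(0,1)$ and $a>2-b>1$. We also put
\[
q(\om)=|1-e^{\ii\om}|^{2r+2},\qquad
G(y)=|1-e^{\ii y}|^{-b}\,|\Psi(e^{\ii y})/\Phi(e^{\ii y})|^2 .
\]
Let $T_N(f)$ be the $N\times N$ matrix with entries $(2\pi)^{-1}\int_{-\pi}^{\pi}f(\om)e^{\ii(t-t')\om}\,d\om$. Spectral densities are normalized so that $T_N(f)$ is the covariance matrix.

\section{Aggregates with an arbitrary period}\label{s3}

Sum $\{Y_t\}$ over consecutive blocks of length $m$, difference the sums $r$ times, and multiply by $m^{(1-a)/2}$. Call the resulting series $\{X^m_t\}$. On its time scale the period is $z=s/m$, and the fundamental frequency is $\al=2\pi/z$. Throughout, $z$ lies in a fixed interval $[z_-,z_+]$ with $z_->2$, so that $\al<\pi$.

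Let $\sigma^2=\sigma_\varepsilon^2\vartheta(1)^2/\phi(1)^2$, and let $\theta$ consist of $\sigma,d,D$ and the coefficients of $\Phi$ and $\Psi$. For real $z$ and $p=(\theta,\al)$, define
\begin{equation}\label{model}
f(\om;p)=\sum_{k\in\Z}F(\om+2k\pi;p),\qquad F(x;p)=\sigma^2q(x)|x|^{-a}G(zx).
\end{equation}
Let $\Sigma_N(p)=T_N(f(\cdot;p))$, and let $P_{N,p}$ be the centered Gaussian law with this covariance matrix.

\begin{theorem}\label{t1}
\textup{(a)} If $m\to\infty$ and $s/m\to z$, the spectral density of $\{X_t^m\}$ converges in $L^1$ to \eqref{model}.

\textup{(b)} With $z=s/m$, the total variation distance between the law of $(X^m_1,\ldots,X^m_N)$ and $P_{N,p}$ is at most $C\{N/m^{\min(1,a-1)}\}^{1/2}$, where $C$ does not depend on $N$, $m$ or $s$.
\end{theorem}

\begin{remark}
For integer $z$, \eqref{model} is the one-period model of Chan and Tsai~\cite{CT} without seasonal differencing, up to the normalization of $\sigma$, and part (a) is their calculation. For irrational $z$, the density has a pole at every point $j\al$ modulo $2\pi$, so it is unbounded on every interval. The $j$th harmonic, $j\neq0$, contributes the singularity
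\begin{equation}\label{lambda}
\lambda\,q(j\al)\,|j|^{-a}\,|\om-j\al|^{-b},\qquad \lambda=\sigma^2\al^{-a}z^{-b}\Psi(1)^2/\Phi(1)^2 .
\end{equation}
\end{remark}

\section{Maximum likelihood estimator and its large-sample properties}\label{s4}

Let $\Theta$ be a compact set of parameters satisfying the conditions of Section~\ref{s2}, and let $\mathcal P=\Theta\times[2\pi/z_+,2\pi/z_-]$. The true value $\theta_0$ is interior to $\Theta$. As usual, its polynomials $\Phi$ and $\Psi$ have the stated degrees and no common root. The estimator $(\hat\theta,\hat\al)$ is any measurable maximizer over $\mathcal P$ of the density of $P_{N,p}$ at the data, and $\hat z=2\pi/\hat\al$.

In order to cover the ratios $s/m$, we let the true period depend on $N$. A sequence $z_N\to z_0\in(z_-,z_+)$ is called \emph{generic} if for each $\ep>0$ there is $c_\ep>0$ such that
\begin{equation}\label{generic}
\operatorname{dist}(lz_N,\Z)\ge c_\ep\, l^{-1-\ep},\qquad 1\le l\le N,\quad N\geq1 .
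\end{equation}
Then $z_0$ is irrational. The constant sequence $z_N=z_0$ is generic for almost every $z_0$, by the Borel--Cantelli lemma, and for every algebraic irrational, by Roth's theorem.

The following quantities are evaluated at $p_0=(\theta_0,\al_0)$, where $\al_0=2\pi/z_0$. The rate is $\nu_N=NQ_N$, where
\[
Q_N=\begin{cases}N^{3b/(2a)},&a>3/2,\\ N^{b}(\log N)^{1/2},&a=3/2,\\ N^{b/(a-1/2)},&a<3/2.\end{cases}
\]
Put $H=\min(1,a-1/2)$ and $c_b=\pi^{-1}\Gamma(1-b)\sin(\pi b/2)$. Let $\K$ and $\K'$ be the operators on $L^2[0,1]$ with kernels $c_b|x-x'|^{b-1}$ and $\ii c_b(x-x')|x-x'|^{b-1}$. The operator $\K$ is bounded and positive. With $\|\cdot\|_F$ the Frobenius (Hilbert--Schmidt) norm, set
\[
C(a,b)=\begin{cases}
\displaystyle\int_0^\infty x^2\bigl\|(x^a+\K)^{-1/2}\K'(x^a+\K)^{-1/2}\bigr\|_F^2\,dx,&a>3/2,\\[10pt]
\dfrac{b\,c_b^2}{3(b+1)(2b+1)},&a=3/2,\\[10pt]
\dfrac{\pi c_b^2}{\Gamma(2a)\sin(\pi H)(a+b-1)(2a+2b-1)},&a<3/2,
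\end{cases}
\]
and
\[
\Lambda=\frac{C(a,b)}{2\pi}\int_{-\pi}^{\pi}\Bigl(\frac{\lambda q(\om)}{f(\om)}\Bigr)^{\min(3/a,\,2)}d\om,\qquad
\I=\frac1{4\pi}\int_{-\pi}^{\pi}(\partial_\theta\log f)(\partial_\theta\log f)^\top d\om .
\]
Let $W_H$ be a two-sided standard fractional Brownian motion, with $W_1(u)=uW_1(1)$. Let $\hat u_H$ be the maximizer of $W_H(u)-|u|^{2H}/2$. In particular, $\hat u_1$ is standard normal. Let $\Xi\sim\mathcal N(0,\I)$ be independent of $W_H$.

\begin{theorem}\label{t2}
Let $\{z_N\}$ be generic, $\al_N=2\pi/z_N$ and $p_N=(\theta_0,\al_N)$, and let the data have law $P_{N,p_N}$. Assume that $D-d<r+3/4$ at $\theta_0$, which is automatic if $a\ge3/2$. Then $\I$ is positive definite, $0<\Lambda<\infty$, and the following hold.

\textup{(a)} For $v=(h,u)$, put $p_N(v)=(\theta_0+h/\sqrt N,\ \al_N+u/\nu_N)$ and $Z_N(v)=dP_{N,p_N(v)}/dP_{N,p_N}$. In the topology of locally uniform convergence,
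\[
\log Z_N(v)\ \Longrightarrow\ h^\top\Xi-\tfrac12h^\top\I h+\Lambda^{1/2}W_H(u)-\tfrac12\Lambda|u|^{2H}.
\]

\textup{(b)} With convergence of all moments,
\[
\bigl(\sqrt N(\hat\theta-\theta_0),\ \nu_N(\hat\al-\al_N)\bigr)\ \Longrightarrow\ \bigl(\I^{-1}\Xi,\ \Lambda^{-1/(2H)}\hat u_H\bigr).
\]

\textup{(c)} The rate is optimal: no estimator of $\al$ has error $o_P(1/\nu_N)$ under both $p_N$ and $p_N(0,1)$. If $a\ge3/2$, the model is locally asymptotically normal with information $\operatorname{diag}(\I,\Lambda)$, and $(\hat\theta,\hat\al)$ is regular and attains the bound of H\'ajek's convolution theorem.
\end{theorem}

\begin{remark}
By the delta method, $\nu_N(\hat z-z_N)\Rightarrow(z_0^2/2\pi)\Lambda^{-1/(2H)}\hat u_H$. For $r=0$ and $d>-1/4$, the rate is $N^{1+3D/(2+2d)}$, which exceeds $N^{3/2}$ when $3D>1+d$. For instance, $(d,D)=(0,0.4)$ gives $N^{1.6}$.
\end{remark}

\begin{remark}
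The covariance matrix $\I^{-1}$ is the efficiency bound for $\theta$ when the period is known. Estimating the period therefore costs nothing asymptotically.
\end{remark}

\begin{remark}
By \eqref{lambda}, the $j$th harmonic stands out at resolution $1/N$ when $|j|\lesssim N^{b/a}$. Each such harmonic carries information of order $N^2j^2$ about $\al$, which explains the rate for $a>3/2$. For $a<3/2$, most of the information comes from harmonics that are too weak to be seen individually. The resulting limit is the one known from the estimation of a cusp; see Ibragimov and Has'minskii~\cite{IH} and Dachian et al.~\cite{DK}.
\end{remark}

Some arithmetic condition is necessary. The next result includes all integer periods.

\begin{theorem}\label{t3}
Let $z_0\in(z_-,z_+)$ be rational and $r+d>0$. The total variation distance between $P_{N,(\theta_0,\al_0)}$ and $P_{N,(\theta_0,\al)}$ is at most $CN|\al-\al_0|$. Hence no estimator converges faster than rate $N$ uniformly over $|\al-\al_0|\le1/N$.
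\end{theorem}

\section{Application: recovering the period on the original time scale}\label{s5}

By Theorem~\ref{t1}(b), the limit law of Theorem~\ref{t2} also holds when the limiting model is fitted to the actual aggregates, provided $s/m$ is generic and $N=o(m^{\min(1,a-1)})$. The polynomials $\phi$ and $\vartheta$ need not be modeled. It is then natural to estimate the integer $s$ by the integer $\hat s$ nearest to $m\hat z$.

\begin{theorem}\label{t4}
Let $X_1^m,\ldots,X_N^m$ be aggregates of \eqref{sarfima}, with $r+d\ge0$ and $m\ge N^{1+\ep}$ for some $\ep>0$. Let $s$ be uniformly distributed over the integers for which $s/m$ lies in a fixed non-degenerate compact subinterval of $(z_-,z_+)$. If $m/\nu_N\to0$, then $P(\hat s=s)\to1$. Otherwise no estimator has this property.
\end{theorem}

Thus the period can be determined to the exact unit of the unobserved fine scale, even when each observation sums many more values than there are observations. An estimator converging at rate $N$ would not achieve this.

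\section{Concluding remarks}\label{s6}

We have obtained the optimal rate and the limit law of the maximum likelihood estimator for aggregated seasonal long memory with an unknown generic period. One triangle of memory parameters is not covered, namely $r=0$ and $D-d\ge3/4$. It forms one sixteenth of the admissible region of $(d,D)$. There $Q_N\ge N$, so the relevant harmonics cannot be separated. We have also not determined the limit law at non-generic periods, or treated several unknown periods. Since $N^{b/a}$ grows slowly, the accuracy of the approximations in moderate samples needs separate study.

\appendix
\section{Proofs}

We write $\int_\T$ for the mean over $(-\pi,\pi]$, $\dt\om$ for the distance from $\om$ to $2\pi\Z$, and $\br t=\max(1,|t|)$. For a vector $x$, put $\hat x(\om)=\sum_t x_te^{-\ii t\om}$. The Fej\'er kernel $\mathcal F_n$ has Fourier coefficients $(1-|t|/n)_+$. For positive definite $S$, let
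\[
\|A\|_S=\|S^{-1/2}AS^{-1/2}\|_F .
\]
The sample size is large, and positive constants $c,C$ do not depend on it. Estimates stated for general $p$ are uniform over a compact neighborhood of $\mathcal P$.

\subsection{Matrix inequalities}

Part (a) of the first lemma is the Gaussian form of the monotonicity of Fisher information.

\begin{lemma}\label{l1}
Let $S,S',S_j$ be positive definite.

\textup{(a)} If $S\ge\sum_jB_jS_jB_j^*$, then $\|\sum_jB_jA_jB_j^*\|_S^2\le\sum_j\|A_j\|_{S_j}^2$.

\textup{(b)} If $S=T_N(f)$, then $|S^{-1/2}T_N(\psi)x|^2\le\int_\T|\hat x|^2|\psi|^2/f$. If also $f\ge c$, then $\|T_N(\psi)\|_S^2\le c^{-1}N\int_\T|\psi|^2/f$.

\textup{(c)} For real $S,S'$ and $k\geq1$, the centered Gaussian densities satisfy
\[
\int(n_Sn_{S'})^{1/2}\le\exp\bigl(-\tfrac14\|S'-S\|^2_{S+S'}\bigr),\qquad
\int|n_S^{1/k}-n_{S'}^{1/k}|^k\le C_k\|S'-S\|_S^k .
\]
If $A=S^{-1/2}(S'-S)S^{-1/2}$ has $\|A\|_\op\le1/2$ and $\xi$ is standard normal, then
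\[
\log\frac{n_{S'}}{n_S}(S^{1/2}\xi)=\tfrac12(\xi^\top A\xi-\tr A)-\tfrac14\|A\|_F^2+O_P\bigl(\|A\|_\op(1+\|A\|_F^2)\bigr).
\]
\end{lemma}

\begin{proof}
(a) The block row $(S^{-1/2}B_jS_j^{1/2})_j$ is a contraction. Multiply $\operatorname{diag}(S_j^{-1/2}A_jS_j^{-1/2})$ by it on the left and by its adjoint on the right.

(b) By the Cauchy--Schwarz inequality, $|y^*T_N(\psi)x|^2\le y^*Sy\int_\T|\hat x|^2|\psi|^2/f$. For the second claim, sum over the coordinate vectors $x$ and use $S\ge cI$.

(c) If $x_i$ are the eigenvalues of $A$, the first integral equals $\prod_i\{1-x_i^2/(2+x_i)^2\}^{1/4}$. In an eigenbasis the log-likelihood ratio is $\frac12\sum_i\{\xi_i^2x_i/(1+x_i)-\log(1+x_i)\}$, which gives the expansion. If $\|A\|_F\le1/2$, its $L^k$ norm under either law is at most $C_k\|A\|_F$. The second inequality then follows from $|y^{1/k}-y'^{1/k}|^k\le(y+y')|\log(y'/y)|^k$. It is trivial if $\|A\|_F>1/2$.
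\end{proof}

\begin{lemma}\label{l2}
Suppose $|e(t)|\le\br t^b$ and $|e(t+1)-e(t)|\le\br t^{b-1}$ for $t\in\Z$. If $E=(e(t-t'))$ has order $n$ and $W=T_n(\dt\om^{-b})$, then $\|E\|_W\le Cn$.
\end{lemma}

\begin{proof}
Let $w=(\dt\om+1/n)^{-b}$ and $S=T_n(w)\le W$. The matrix $\bigl(\begin{smallmatrix}w&1\\1&1/w\end{smallmatrix}\bigr)$ is non-negative, so a Schur complement gives $S^{-1}\le T_n(1/w)$. Hence, as $x$ runs over the columns of $S^{-1/2}$,
\[
\sum_x|\hat x|^2\le n\,\mathcal F_n*(1/w)\le Cn/w .
\]
Lemma~\ref{l1}(a) and (b) now give $\|T_n(\psi)\|_W\le C\sqrt n\,\|\psi/w\|_2$.

Using smooth dyadic cutoffs, write $e=\sum_Te_T$ on $|t|<n$, where $T\le2n$ runs over powers of 2 and $e_T$ is supported on $T/2\le\br t\le2T$. By Parseval's identity, the symbol $\psi_T$ of $e_T$ has $\|\psi_T\|_2\le CT^{b+1/2}$ and $\|\dt\om\psi_T\|_2\le CT^{b-1/2}$. Since $1/w\le CT^{-b}(1+T\dt\om)$, we get $\|\psi_T/w\|_2\le C\sqrt T$. Sum over $T$.
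\end{proof}

\subsection{Decomposition into harmonics}

We use a classical Fourier expansion (see Erd\'elyi~\cite{Er}, Chapter~2). If $\beta<1$ and $\psi$ is smooth and supported in $(-\pi,\pi)$, then
\begin{equation}\label{erd}
\int_\T|y|^{-\beta}\psi(y)e^{\ii ty}=\psi(0)c_\beta\br t^{\beta-1}+O(\br t^{\beta-2}).
\end{equation}
This is uniform for $\beta$ in compact sets and $\psi$ in bounded subsets of $C_c^\infty$. It may be differentiated in $\beta$, at the cost of a logarithm in the remainder.

Take a smooth even $\chi\ge0$, supported in $[-3/4,3/4]$, with $\sum_j\chi(\cdot-j)=1$. Let $f_j$ be the $2\pi$-periodization of $F(x)\chi(x/\al-j)$, so that $f=\sum_jf_j$. Then $f_0$ is $|\om|^{-b_0}$ times a smooth function on $(-\pi,\pi)$. For $j\ne0$,
\[
f_j(\om)=|j|^{-a}q(\om)\psi_j(\om-j\al),\qquad
\psi_j(y)=\sigma^2|\al+y/j|^{-a}G(zy)\chi(y/\al),\quad|y|\le\pi ,
\]
with $\psi_j$ extended periodically. The function $|y|^b\psi_j(y)$ is smooth in $(y,1/j,p)$ and equals $\lambda$ at $y=0$. By \eqref{erd}, $k_j(t)=\int_\T\psi_j(y)e^{\ii ty}$ satisfies
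\begin{equation}\label{k}
k_j(t)=\lambda c_b\br t^{b-1}+O(\br t^{b-2}),\qquad |k_j(t)|+|\partial_\al k_j(t)|\le C\br t^{b-1}.
\end{equation}
The last bound gains a factor $\br t^{-1}$ under differencing in $t$, and a factor $j^{-2}$ under differencing in $j$. In the same way,
\begin{equation}\label{fj}
\int_\T f_j(\om)e^{\ii t\om}=|j|^{-a}e^{\ii j\al t}\bigl\{\lambda q(j\al)c_b\br t^{b-1}+O(\br t^{b-2})\bigr\},\qquad j\ne0 .
\end{equation}
In particular, the autocovariances $\gamma(t)$ tend to zero uniformly in $p$.

The term $k=0$ of \eqref{model} gives $f\ge c\dt\om^{-b_0}\ge c$. Also $1+\psi_j(y)\asymp\dt y^{-b}$, and $q$ is Lipschitz. Therefore
\begin{equation}\label{structure}
f\asymp\dt\om^{-b_0}+q(\om)\sum_{j\ne0}|j|^{-a}\dt{\om-j\al}^{-b}
\asymp\dt\om^{-b_0}+\sum_{j\ne0}q(j\al)|j|^{-a}\dt{\om-j\al}^{-b}.
\end{equation}

If $\psi$ is the periodization of $\tilde\psi$, the Cauchy--Schwarz inequality gives
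\begin{equation}\label{cs}
|\psi(\om)|^2/f(\om)\le\sum_k(|\tilde\psi|^2/F)(\om+2k\pi).
\end{equation}
Derivatives of $F$ in $\theta$ introduce only logarithmic factors. So for $\theta,\theta'$ near $\theta_0$ and $l\le2$, there are $a'>1$ and $b'<1$ such that
\begin{equation}\label{theta}
|\partial_\theta^lf(\om;\theta,\al)|^2/f(\om;\theta',\al)\le C\sum_j\br j^{-a'}\dt{\om-j\al}^{-b'} .
\end{equation}
The right side is bounded in $L^{1+\ep}$ for some $\ep>0$. By Lemma~\ref{l1}(b),
\begin{equation}\label{lip}
\|\Sigma_N(\theta,\al)-\Sigma_N(\theta',\al)\|_{\Sigma_N(\theta',\al)}\le C\sqrt N|\theta-\theta'| .
\end{equation}
Finally, $f$ and $\partial_\theta f$ are continuous in $p$ as elements of $L^1$. Indeed, this holds for each harmonic, and the series converge in $L^1$ uniformly in $p$.

\begin{proof}[Proof of Theorem~\ref{t1}]
The differenced sums are obtained by applying $(1+B+\cdots+B^{m-1})^{r+1}$ to $(1-B)^rY_t$ and keeping every $m$th value. Hence, with $z=s/m$, the spectral density of $\{X_t^m\}$ is the periodization of
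\[
F_m(x)=\sigma_\varepsilon^2\Bigl|\frac{\vartheta(e^{\ii x/m})}{\phi(e^{\ii x/m})}\Bigr|^2q(x)\Bigl|2m\sin\frac x{2m}\Bigr|^{-a}G(zx)\,1_{\{|x|\le m\pi\}} .
\]
We have $|F_m-F|\le CF\min(1,|x|/m)^2$. Together with continuity in $z$, this proves (a). It also gives
\[
\int(F_m-F)^2/F\le C\sum_j\br j^{-a}\min(1,\br j/m)^4\le Cm^{-\min(1,a-1)}.
\]
Part (b) follows from \eqref{cs} and Lemma~\ref{l1}(b) and (c), with $k=1$.
\end{proof}

\subsection{Increments in the frequency}

Fix $\theta$ and two frequencies $\al',\al''$, and put $\delta=|\al'-\al''|$. Define
\[
\Delta_j=T_N\bigl(f_j(\cdot;\theta,\al')-f_j(\cdot;\theta,\al'')\bigr).
\]
Let $N'=N+r+1$, and let $\nabla$ be the $N\times N'$ matrix of $(1-B)^{r+1}$. For $j\ne0$ we have $\Delta_j=\nabla E_j\nabla^*$, where $E_j$ is Toeplitz of order $N'$ with entries
\[
e_j(t)=|j|^{-a}\{k_j(t;\al')e^{\ii j\al't}-k_j(t;\al'')e^{\ii j\al''t}\}.
\]
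Put $W_j=T_{N'}(\dt{\om-j\al''}^{-b})$. By \eqref{structure},
\begin{equation}\label{dom}
\Sigma_N(\theta,\al'')\ge c\sum_{j\ne0}|j|^{-a}\nabla W_j\nabla^* .
\end{equation}
By \eqref{k}, the sequence $e_j(t)e^{-\ii j\al''t}/(C|j|^{1-a}\delta)$ satisfies the hypotheses of Lemma~\ref{l2}. Conjugating by a diagonal unitary matrix gives the first of the bounds
\begin{equation}\label{single}
\|E_j\|_{W_j}\le C|j|^{1-a}N\delta,\qquad \|\Delta_0\|_{\Sigma_N(\theta,\al'')}\le C\sqrt N\delta .
\end{equation}
The second follows from $|\partial_\al f_0|\le C\dt\om^{-b_0}$ and Lemma~\ref{l1}(b).

\begin{proof}[Proof of Theorem~\ref{t3}]
Take $\al''=\al_0$. Since $z_0$ is rational, $W_j$ is periodic in $j$. Thus \eqref{dom} gives $\Sigma_N(p_0)\ge c\nabla W_j\nabla^*$ for every $j$, with one constant $c$. By Lemma~\ref{l1}(a) and \eqref{single}, $\|\Delta_j\|_{\Sigma_N(p_0)}\le C\br j^{1-a}N\delta$. This is summable because $a>2$. Apply Lemma~\ref{l1}(c) with $k=1$.
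\end{proof}

From now on, the assumptions of Theorem~\ref{t2} are in force. Put $Q=Q_N$ and $J=N^{b/a}$. For some $\eta>0$,
\begin{equation}\label{scales}
J^{3/2}\le Q\le N^{1-\eta},\qquad N^b\le Q^{a-1/2}.
\end{equation}
The bound $Q\le N^{1-\eta}$ is where $D-d<r+3/4$ is used.

Since $z_N>2$, condition \eqref{generic} gives $\dt{l\al_N}\ge c\,l^{-1-\ep}$ for $1\le l\le2N$. So, for $n\le2N$, the points $0,\al_N,\ldots,n\al_N$ are $cn^{-1-\ep}$-separated on the circle. Consequently, for every $\ep>0$,
\begin{equation}\label{sep}
\#\{1\le l\le n:\dt{l\al_N}\le y\}\le Cn^{1+\ep}y,\qquad \sum_{l=1}^n\dt{l\al_N}^{-1}\le Cn^{1+\ep}.
\end{equation}
The Erd\H os--Tur\'an inequality (\cite{KN}, Chapter~2) bounds $n$ times the discrepancy of points $x_1,\ldots,x_n$ on the circle by $C\{1+\sum_{l\le n}l^{-1}|\sum_te^{\ii lx_t}|\}$. Hence, for any set $I$ of $n\le2N$ consecutive integers and any arc of length $y$,
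\begin{equation}\label{disc}
\bigl|\#\{l\in I:l\al_N\text{ lies in the arc}\}-ny/(2\pi)\bigr|\le Cn^\ep .
\end{equation}

For fixed $0<\kappa\le1$, define
\[
\J=\{j:\kappa J\le|j|\le Q/\kappa\},\qquad w_j=|j|^{1-a}N^b/Q .
\]
The definition of $Q$, together with \eqref{scales} and \eqref{sep}, gives
\begin{equation}\label{weights}
\sum_{j\in\J}w_j^2\le C_\kappa,\qquad \max_{j\in\J}w_j\to0,\qquad
\max_{j\in\J}\sum_{j'\in\J\setminus\{j\}}\frac1{N\dt{(j-j')\al_N}}\to0 .
\end{equation}
The last relation yields a large-sieve inequality. Let $E$ be Toeplitz of order $N'$ with entries $N^{-1}\sum_{j\in\J}e^{\ii j\al_Nt}m_j(t)$. Let $\|m_j\|_{BV}$ be the supremum plus the total variation of $m_j$ over $|t|<N'$. Then
\begin{equation}\label{sieve}
\|E\|_F^2\le C\sum_j\sup|m_j|^2+o(1)\sum_j\|m_j\|_{BV}^2 .
\end{equation}
Indeed, summation by parts in $t$ bounds the cross term of $j\neq j'$ by
\[
C\|m_j\|_{BV}\|m_{j'}\|_{BV}/(N\dt{(j-j')\al_N}).
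\]

\begin{lemma}\label{l3}
Fix $\mu$ with $\max(0,1/2-b)<\mu<\min(1,a-1)$. Let $1\le U\le N^{1/4}$ and $|h|,|u|,|u'|\le U$. Take $\theta=\theta_0+h/\sqrt N$, $\al'=\al_N+u/\nu_N$ and $\al''=\al_N+u'/\nu_N$. Then
\begin{align}
\Bigl\|\sum_{|j|<\kappa J}\Delta_j\Bigr\|_{\Sigma_N(\theta,\al'')}&\le C(\kappa^{3/2}+N^{-1/2})|u-u'|,\label{low}\\
\Bigl\|\sum_{j\in\J}\Delta_j\Bigr\|_F&\le C_\kappa U|u-u'|,\label{mid}\\
\Bigl\|\sum_{|j|>Q/\kappa}\Delta_j\Bigr\|_F&\le CU\kappa^{c}|u-u'|^\mu+CN^{-1/2}|u-u'| .\label{high}
\end{align}
\end{lemma}

\begin{proof}
Since $|\theta-\theta_0|\le N^{-1/4}$, replacing the exponents at $\theta$ by those at $\theta_0$ changes powers of $N$ by factors $1+o(1)$.

By \eqref{dom}, \eqref{single} and Lemma~\ref{l1}(a), the sum over $0<|j|<\kappa J$ has squared norm at most $CN^2\delta^2(\kappa J)^3$. With \eqref{scales} and the bound on $\Delta_0$, this proves \eqref{low}.

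For $j\in\J$, write $e_j(t)=N^{-1}e^{\ii j\al_Nt}m_j(t)$, where
\begin{equation}\label{mj}
m_j(t)=N|j|^{-a}\int_{\al''}^{\al'}(\partial_\al k_j+\ii jtk_j)(t;\al)\,e^{\ii j(\al-\al_N)t}\,d\al .
\end{equation}
By \eqref{k}, $\|m_j\|_{BV}\le Cw_j|u-u'|(1+|j|U/Q)$. So \eqref{mid} follows from \eqref{weights} and \eqref{sieve}.

For \eqref{high}, split the positive and the negative indices into blocks $K<|j|\le2K$, where $K=2^iQ/\kappa$ and $i\geq0$. Summation by parts in $j$ bounds the sum of $|j|^{-a}k_j(t)e^{\ii j\al t}$ over a block by
\[
CK^{1-a}\br t^{b-1}(1+K\dt{t\al})^{-1}.
\]
Its derivative in $\al$ is bounded by $K\br t$ times this expression. For $\al$ between $\al'$ and $\al''$ and $|t|\le 2N$, we have $1+Q\dt{t\al_N}\le3U(1+K\dt{t\al})$. Use $\min(1,K\br t\delta)\le(K\br t\delta)^\mu$ and sum over $K$. This gives
\begin{equation}\label{entry}
\Bigl|\sum_{|j|>Q/\kappa}e_j(t)\Bigr|\le CU\kappa^cQ^{1-a+\mu}\delta^\mu\br t^{b-1+\mu}(1+Q\dt{t\al_N})^{-1}.
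\end{equation}

Next, count the $t\le T$ with $\dt{t\al_N}\le2^i/Q$ and sum over $i$. By \eqref{sep}, the sum $\sum_{t=1}^T(1+Q\dt{t\al_N})^{-2}$ is at most $CT^{1+\ep}/Q$. By \eqref{disc}, it is at most $CT/Q$ when $N^{1-\eta/2}\le T\le 2N$. Since $2b-1+2\mu>0$, a dyadic sum over $T$ with $\ep$ small yields
\[
\sum_{t=1}^{2N}t^{2b-2+2\mu}(1+Q\dt{t\al_N})^{-2}\le CN^{2b-1+2\mu}/Q .
\]
By \eqref{entry}, the non-zero lags therefore contribute at most $CU^2\kappa^{2c}|u-u'|^{2\mu}N^{2b}Q^{1-2a}$ to the squared Frobenius norm. Here $N^{2b}Q^{1-2a}\le1$ by \eqref{scales}. The entry at lag zero is $O(\delta)$, by \eqref{k}.
\end{proof}

\subsection{The local limit}

Write $\Sigma=\Sigma_N(p_N)$ and $A_N(v)=\Sigma^{-1/2}\{\Sigma_N(p_N(v))-\Sigma\}\Sigma^{-1/2}$.

\begin{proposition}\label{p1}
We have $0<\Lambda<\infty$. Uniformly for $v=(h,u)$ and $v'=(h',u')$ in compact sets, $\|A_N(v)\|_\op\to0$ and
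\[
\tfrac12\|A_N(v)-A_N(v')\|_F^2\to(h-h')^\top\I(h-h')+\Lambda|u-u'|^{2H}.
\]
\end{proposition}

\begin{proof}
Write $A_N(v)=A^\theta(v)+A^\al(v)$, by first changing $\theta$ and then $\al$. By \eqref{lip} and Lemma~\ref{l3} with $u'=0$, both terms have bounded Frobenius norm on compact sets. So $\Sigma_N(p_N(v))\le C\Sigma$ there, and the same bounds show that $A_N$ is equicontinuous. We may therefore fix $v$ and $v'$. In this proof $\al=\al_N$ and $f=f(\cdot;p_N)$, except that limits are evaluated at $p_0$.

\emph{Step 1: the change in $\theta$.} Let $g=h^\top\partial_\theta\log f$. By \eqref{theta} and Lemma~\ref{l1}(b), $A^\theta(v)$ differs from $N^{-1/2}\Sigma^{-1/2}T_N(fg)\Sigma^{-1/2}$ by $O(N^{-1/2})$ in Frobenius norm. By $L^1$ continuity and \eqref{theta}, the functions $\sqrt f$ and $g\sqrt f$ converge in $L^2$ to their values at $p_0$. Hence there is a real even trigonometric polynomial $g^\circ$ for which $\limsup\int_\T(g-g^\circ)^2f$ is as small as we wish. By Lemma~\ref{l1}(b), replacing $g$ by $g^\circ$ makes a correspondingly small error.

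Now $T_N(fg^\circ)=\Sigma T_N(g^\circ)+R$. The matrix $R$ has a bounded number of non-zero columns, and $\|R\|_F^2\le C\sum_{|t|\le2N}\gamma(t)^2=o(N)$. Since $\Sigma\ge cI$,
\[
\|T_N(fg^\circ)\|_\Sigma^2=\tr\{T_N(g^\circ)+\Sigma^{-1}R\}^2=N\int_\T(g^\circ)^2+o(N).
\]
By linearity in $h$, it follows that $\frac12\|A^\theta(v)-A^\theta(v')\|_F^2\to(h-h')^\top\I(h-h')$. Also, $\|\Sigma^{-1/2}T_N(fg^\circ)\Sigma^{-1/2}\|_\op\le\sup|g^\circ|$. So $A^\theta(v)$ is approximated arbitrarily well in Frobenius norm by matrices of operator norm $O(N^{-1/2})$.

\emph{Step 2: reduction to finite rank.} By \eqref{low} and \eqref{high}, the harmonics outside $\J$ make a contribution to $A^\al$ that vanishes as $N\to\infty$ and then $\kappa\to0$. Fix $\kappa$. Let $\Delta$ be the contribution of $\J$ to $\Sigma^{1/2}\{A^\al(v)-A^\al(v')\}\Sigma^{1/2}$. Then $\Delta=\nabla E\nabla^*$, with $E$ as in \eqref{sieve} and $\|m_j\|_{BV}=O(w_j)$. By \eqref{k} and \eqref{mj}, uniformly in $j$ and $\tau=t/N$,
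\[
m_j(t)=\lambda|j|^{-a}N^bc_b|\tau|^{b-1}(e^{\ii ju\tau/Q}-e^{\ii ju'\tau/Q})+o(w_j).
\]
After division by $w_j$, the main terms are bounded and equicontinuous on $[-2,2]$. Given $\ep_1>0$, approximate them uniformly within $\ep_1$ by polynomials $P_j$ of bounded degree and with bounded coefficients. By \eqref{sieve}, this changes $\Delta$ by at most $C_\kappa\ep_1+o(1)$ in Frobenius norm.

For a continuous function $\varphi$, let
\[
V_j\varphi=\bigl(N^{-1/2}e^{\ii j\al t}\varphi(t/N)\bigr)_{t=1}^N .
\]
Expand $P_j(x-x')$ in products of the monomials $\varphi_l(x)=x^l$ and $\varphi_{l'}(x')$. Applied to the extension of $V_j\varphi_l$ to $-r\le t\le N$, the matrix $\nabla$ gives $(1-e^{-\ii j\al})^{r+1}V_j\varphi_l$, with an error of norm $O(1/N)$. These errors are negligible, since $\sum_\J w_j=o(N)$. Thus
\[
\|\Delta-VMV^*\|_F\le C_\kappa\ep_1+o(1).
\]
Here $V$ has columns $V_j\varphi_l$. The matrix $M$ is block diagonal, and its $j$th block is the coefficient matrix of $q(j\al)w_jP_j(x-x')$.

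For fixed polynomials $\varphi,\psi$, Riemann sums and summation by parts give
\begin{equation}\label{gram}
(V_j\psi)^*V_j\varphi\to\int_0^1\varphi\bar\psi,\qquad
|(V_{j'}\psi)^*V_j\varphi|\le\frac C{N\dt{(j-j')\al}}\quad(j\ne j').
\end{equation}
By \eqref{weights}, $\|V\|_\op$ is bounded. Hence $VMV^*$ has bounded Frobenius norm, operator norm $o(1)$ and rank $O(Q)=o(N)$. Together with Step 1, this proves $\|A_N(v)\|_\op\to0$. It also proves $\tr\{A^\theta(v)A^\al(v')\}\to0$, because $|\tr(AA')|\le\|A\|_\op(\operatorname{rank}A')^{1/2}\|A'\|_F$.

\emph{Step 3: the harmonics decouple.} For large $L$, put
\[
f^L=\sum_i\min(f_i,L\br i^{-a}),\qquad g_j=\sum_{i\ne j}(f_i-L\br i^{-a})_+ .
\]
Since $z_0$ is irrational, $q(i\al_0)>0$ for $i\ne0$. Hence $f^L$ converges uniformly, as $N\to\infty$, to its value at $p_0$, which is continuous in $\om$. Finitely many harmonics cover $[-\pi,\pi]$, so $f^L\ge c$ with $c$ independent of $L$. For $j\in\J$, define
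\[
y_j=f^L(j\al),\qquad \rho_j=\lambda q(j\al)|j|^{-a}N^b\le C_\kappa,\qquad R_j=(y_j+\rho_j\K)^{-1}.
\]
We show that, for most $j$, the matrix $\Sigma^{-1}$ acts on $V_j\varphi$ approximately as $R_j$ acts on $\varphi$.

Let $\varphi$ be one of the $\varphi_l$. The functions $y_jR_j\varphi$ lie in the compact set $\{(1+\rho\K)^{-1}\varphi:0\le\rho\le C_\kappa\}$ of $L^2[0,1]$, which does not depend on $L$. Cover it by a finite $\ep_2$-net of polynomials, and let $y_j\tilde\varphi_j$ be the element of the net closest to $y_jR_j\varphi$. Then $\tilde\varphi_j-R_j\varphi$ and $(y_j+\rho_j\K)\tilde\varphi_j-\varphi$ have $L^2$ norms $O(\ep_2)$. The vector $x_j=V_j\tilde\varphi_j$ satisfies
\begin{equation}\label{conc}
|\hat x_j(\om)|^2\le C_{\ep_2}N(1+N\dt{\om-j\al})^{-2},
\end{equation}
with a constant independent of $L$.

Decompose $f=f^L+f_j-\min(f_j,L|j|^{-a})+g_j$. Uniformly in $j\in\J$, in Euclidean norm,
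\[
T_N(f^L)x_j=y_jx_j+o(1),\qquad T_N(f_j)x_j=\rho_jV_j\K\tilde\varphi_j+o(1).
\]
The first relation follows from \eqref{conc}, and the second from \eqref{fj} and Riemann sums. The third term of the decomposition contributes $O(L|j|^{-a})=o(1)$. For the fourth, use $0\le g_j\le f$ and Lemma~\ref{l1}(b). Since $\Sigma\ge cI$, we obtain
\begin{equation}\label{inv}
|\Sigma^{-1}V_j\varphi-x_j|^2\le C\ep_2^2+C\int_\T|\hat x_j|^2g_j+o(1).
\end{equation}

Take a small $\zeta>0$, and put $\beta_0=(1+\zeta)b_0$ and $\beta_i=\beta=(1+\zeta)b$ for $i\ne0$. Then
\[
(f_i-L\br i^{-a})_+\le f_i(f_i\br i^a/L)^\zeta\le CL^{-\zeta}\br i^{-a}\dt{\om-i\al}^{-\beta_i}.
\]
By \eqref{conc},
\[
\int_\T|\hat x_j|^2g_j\le C_{\ep_2}L^{-\zeta}\sum_{i\ne j}\br i^{-a}\bigl(\dt{(j-i)\al}+1/N\bigr)^{-\beta_i}.
\]
Fix $i$, and let $j\ne i$ run over $K\le|j|<2K$, where $\kappa J\le K\le Q/\kappa$. The numbers $(\dt{(j-i)\al}+1/N)^{-1}$ are at most $C\min(N,|i|+K)^{1+\ep}$. By \eqref{disc}, at most $C(K/y+K^\ep)$ of them exceed $y$. Integration in $y$ bounds the sum of their $\beta_i$th powers by
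\[
CK+CN^{2\ep}\min(N,|i|+K)^{\beta_i}.
\]
Multiply by $\br i^{-a}$ and sum over $i$. The result is at most
\[
CK+CN^{3\ep}\bigl(K^{\max(\beta_0,\beta)}+N^{1-a+\beta}\bigr).
\]
This is $O(K)$ for small $\zeta$ and $\ep$, because $K\ge\kappa N^{b/a}$ and $1-a+b<b/a$. Summing over dyadic $K$, we get
\[
\sum_{j\in\J}w_j^2\int_\T|\hat x_j|^2g_j\le C_{\kappa,\ep_2}L^{-\zeta}.
\]

Let $\mathsf G=V^*\Sigma^{-1}V$, and let $\mathsf G_0$ be block diagonal with blocks $(\int_0^1\varphi_lR_j\varphi_{l'})_{l,l'}$. The last bound, together with \eqref{inv}, \eqref{gram} and \eqref{weights}, gives
\[
\|(\mathsf G-\mathsf G_0)M\|_F+\|(\mathsf G-\mathsf G_0)M^*\|_F\le C_{\kappa,\ep_1}\ep_2+C_{\kappa,\ep_1,\ep_2}L^{-\zeta/2}+o(1).
\]
We may therefore replace $\mathsf G$ by $\mathsf G_0$ in $\|VMV^*\|_\Sigma^2=\tr(\mathsf GM\mathsf GM^*)$. Since $\|R_j\|_\op\le C$, we may then undo the polynomial approximation of Step 2. Let $\K_y$ have kernel $c_b|x-x'|^{b-1}e^{\ii y(x-x')}$. As $\ep_2$ and $\ep_1$ are arbitrary,
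\begin{equation}\label{decouple}
\lim_{L\to\infty}\limsup_{N\to\infty}\Bigl|\,\|\Delta\|_\Sigma^2-\sum_{j\in\J}\rho_j^2\bigl\|R_j^{1/2}(\K_{ju/Q}-\K_{ju'/Q})R_j^{1/2}\bigr\|_F^2\Bigr|=0 .
\end{equation}

\emph{Step 4: evaluation.} The $j$th term in \eqref{decouple} is at most $Cw_j^2$. By \eqref{disc}, the points $j\al$ are equidistributed over every interval in $\J$ whose length tends to infinity. In each case below, we let $N\to\infty$, then $L\to\infty$ by dominated convergence, and then $\kappa\to0$ by monotone convergence.

If $a>3/2$, the terms with $|j|>TJ$ contribute $O(T^{3-2a})$. For $j=xJ$ we have $\rho_j=\lambda q(j\al)|x|^{-a}$ and $j/Q=xJ^{-1/2}$. Also $(\K_y-\K)/y\to\K'$ in Hilbert--Schmidt norm as $y\to0$. The limit of the sum is
\[
(u-u')^2\int_\T\int_{\mathbb R}x^2\Bigl\|\Bigl(\frac{f|x|^a}{\lambda q}+\K\Bigr)^{-1/2}\K'\Bigl(\frac{f|x|^a}{\lambda q}+\K\Bigr)^{-1/2}\Bigr\|_F^2\,dx .
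\]
Rescaling $x$ shows that this equals $2\Lambda(u-u')^2$. It is finite because $A^\al$ is bounded in Frobenius norm, and $\Lambda>0$ because $\K'\ne0$.

If $a=3/2$, then $w_j^2=1/(|j|\log N)$, so only $J\log N\le|j|\le Q/\log N$ matters. There $\rho_j\to0$ and $j/Q\to0$, and the $j$th term is
\[
\{1+o(1)\}(u-u')^2(\lambda q(j\al)/y_j)^2\|\K'\|_F^2/(|j|\log N).
\]
We have $\log(Q/J)/\log N\to b/3$ and $\|\K'\|_F^2=c_b^2/\{(b+1)(2b+1)\}$. The limit is again $2\Lambda(u-u')^2$.

If $a<3/2$, the terms with $|j|<Q/T$ contribute $O(T^{2a-3})$. For $j=xQ$ we have $\rho_j=Q^{-1/2}\lambda q(j\al)|x|^{-a}\to0$. The limit is
\[
\int_\T(\lambda q/f)^2\int_{\mathbb R}|x|^{-2a}\|\K_{xu}-\K_{xu'}\|_F^2\,dx=2\Lambda|u-u'|^{2H}.
\]
Here we used $2a=2H+1$ and
\[
\int_{\mathbb R}\frac{|e^{\ii x}-1|^2}{|x|^{2H+1}}\,dx=\frac{2\pi}{\Gamma(2H+1)\sin\pi H},\qquad
\iint_{[0,1]^2}|x-x'|^{2a+2b-3}=\frac1{(a+b-1)(2a+2b-1)} .
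\]
Steps 1, 2 and 4 together prove the proposition.
\end{proof}

\subsection{Separation of distant parameters}

\begin{lemma}\label{l4}
If $p\in\mathcal P$ and $f(\cdot;p)=f(\cdot;p_0)$ almost everywhere, then $p=p_0$. The matrix $\I$ is positive definite.
\end{lemma}

\begin{proof}
By \eqref{erd}, the contribution of $f_0$ to $\gamma(t+1)-\gamma(t)$ is $O(t^{b_0-2})$. So \eqref{fj} gives, as $t\to\infty$,
\begin{equation}\label{ap}
\gamma(t+1)-\gamma(t)=\lambda c_bt^{b-1}\sum_{j\ne0}|j|^{-a}q(j\al)(e^{\ii j\al}-1)e^{\ii j\al t}+o(t^{b-1}).
\end{equation}
The sum is almost periodic in $t$. Coinciding frequencies have coefficients of the same phase, so its frequencies are exactly the non-zero elements of $\al\Z$ modulo $2\pi$. Thus $f$ determines $b$ and this group. At $p_0$ the group is infinite cyclic, with generators $\pm\al_0$. Since $0<\al<\pi$, we get $\al=\al_0$. The coefficients then determine $a$, so $d$ and $D$ take their true values.

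Let $g=\sigma^2|\Psi/\Phi|^2$, and let $g_0$ be its true value. If $g-g_0$ is not identically zero, it vanishes at frequency zero to a finite even order $2k\ge0$. The expansion \eqref{ap} then applies to the difference of the two densities, with $b-2k$ in place of $b$ and a non-zero constant in place of $\lambda$. Since $c_{b-2k}\ne0$, this is a contradiction. So $g=g_0$, and $\theta=\theta_0$ by ARMA identifiability.

If $h^\top\I h=0$, then $h^\top\partial_\theta\gamma(t)=0$ for all $t$. Differentiate \eqref{ap} in $\theta$, as permitted by \eqref{erd}. The term of order $t^{b-1}\log t$ forces the $D$-component of $h$ to vanish. The factor $\log|j|$ in the coefficients then forces the $d$-component to vanish. The argument of the preceding paragraph now gives $h^\top\partial_\theta g=0$. Since $\Phi$ and $\Psi$ are coprime and of full degree, $h=0$.
\end{proof}

Put $d_n(p,p')=\|\Sigma_n(p)-\Sigma_n(p')\|_{\Sigma_n(p)+\Sigma_n(p')}$. Let $b_*<1$ be the maximum of $b$ and $b_0$ over $\Theta$. The next lemma turns separation in a short sample into polynomial separation in a long one.

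\begin{lemma}\label{l5}
For $p,p'\in\mathcal P$ and $n\le N$, we have $d_N(p,p')^2\ge c(N/n)^{1-b_*}d_n(p,p')^2$.
\end{lemma}

\begin{proof}
Let $g=f(\cdot;p)+f(\cdot;p')$. For $0<\beta<1$ we have $\mathcal F_n*\dt\om^{-\beta}\asymp(\dt\om+1/n)^{-\beta}$. So \eqref{structure} gives
\[
\mathcal F_n*g\le Cg,\qquad \mathcal F_{2N}*g\le C(N/n)^{b_*}\mathcal F_n*g .
\]
The Fourier coefficients of $2\mathcal F_{2N}-\mathcal F_N$ equal 1 for $|t|\le N$. Hence
\[
T_N(g)\le2T_N(\mathcal F_{2N}*g)\le C(N/n)^{b_*}T_N(\mathcal F_n*g).
\]
Keep only $\ell\ge N/(3n)$ blocks of $n$ consecutive coordinates, separated by gaps of length $n$. On these coordinates the last matrix is block diagonal, with blocks at most $CT_n(g)$.

Standardize each block by $T_n(g)^{-1/2}$. The sum of the two covariance matrices becomes a matrix $S$ with identity diagonal blocks and $\|S\|_\op\le C(N/n)^{b_*}$. Their difference becomes a matrix $E$ whose block diagonal part $A$ has $\|A\|_F^2=\ell d_n^2$. By Lemma~\ref{l1}(a), $\|E\|_S\le d_N$. Also $\tr(ASAS)\le\|S\|_\op\tr(A^2S)=\|S\|_\op\ell d_n^2$. Therefore
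\[
\ell d_n^2=\tr(AE)\le\{\tr(ASAS)\}^{1/2}\|E\|_S\le(\|S\|_\op\ell)^{1/2}d_nd_N .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{t2} and~\ref{t4}}

\begin{proof}[Proof of Theorem~\ref{t2}]
We follow the method of Ibragimov and Has'minskii~\cite{IH}.

\emph{Finite-dimensional limits.} Centered Gaussian quadratic forms with convergent covariances and vanishing operator norms are jointly asymptotically normal, by diagonalization and Lyapunov's theorem. Proposition~\ref{p1} and Lemma~\ref{l1}(c) therefore give the finite-dimensional convergence in (a).

\emph{Continuity.} There is $\mu>0$ such that, for all $k\ge1$ and $U\ge1$,
\begin{equation}\label{holder}
\|Z_N(v)^{1/k}-Z_N(v')^{1/k}\|_{L^k}\le C_kU^8|v-v'|^\mu
\end{equation}
whenever $|v|,|v'|\le U$, $|v-v'|\le1$, and the parameters lie in a fixed neighborhood of $\mathcal P$. To see this, change $h$ and $u$ separately and apply Lemma~\ref{l1}(c). For $U\le N^{1/4}$, use \eqref{lip} and Lemma~\ref{l3} with $\kappa=1$. For $U>N^{1/4}$, note that $|\partial_\theta\gamma(t)|\le C$, and that changing $\al$ by $\delta$ changes $\gamma(t)$ by at most $C\sum_j\br j^{-a}\min(1,\br j\br t\delta)$. So $\|\Sigma_N(p)-\Sigma_N(p')\|_F\le CN^2|p-p'|^\mu$ for small $\mu$, which suffices because $N^2\le U^8$. Kolmogorov's criterion now gives tightness, and (a) follows.

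\emph{Separation.} For $n\le N$ and $p\in\mathcal P$, let $U_n(p)=|(\sqrt n(\theta-\theta_0),\nu_n(\al-\al_N))|$. There are $n_0$ and $c$ such that
\begin{equation}\label{unit}
d_n(p,p_N)\ge c\qquad\text{if }n_0\le n\le N\text{ and }1\le U_n(p)\le2 .
\end{equation}
Otherwise, take counterexamples $(n_i,N_i)$ with $n_i$ increasing. The sequence equal to $z_{N_i}$ at index $n_i$, and to $z_0$ elsewhere, is generic. Proposition~\ref{p1} applied to it gives a contradiction, since $\I$ and $\Lambda$ are positive. Enlarge $n_0$ so that, beyond it, $Q_n/n$ decreases and $\nu_{n+1}\le2\nu_n$.

Suppose $U_N(p)\ge1$. If $U_{n_0}(p)<1$, let $n>n_0$ be the first index with $U_n(p)\ge1$. Then \eqref{unit} applies, and $U_N(p)\le2(N/n)^2$. If instead $U_{n_0}(p)\ge1$, then for large $N$ the parameter $p$ lies in a fixed compact set not containing $p_0$. By Lemma~\ref{l4}, continuity and compactness, $d_{n_1}(p,p_N)\ge c$ for some fixed $n_1$. In this case $U_N(p)\le CN^2$. In both cases Lemma~\ref{l5} gives $d_N(p,p_N)^2\ge cU_N(p)^{(1-b_*)/2}$. By Lemma~\ref{l1}(c),
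\begin{equation}\label{aff}
EZ_N(v)^{1/2}\le\exp(-c|v|^{(1-b_*)/2}),\qquad|v|\ge1,\quad p_N(v)\in\mathcal P .
\end{equation}

\emph{The estimator.} Define $\hat v$ by $p_N(\hat v)=(\hat\theta,\hat\al)$, so that $Z_N(\hat v)\ge1$. Let $e$ be the dimension of $v$, and fix $k>2e/\mu$. For large $U$, cover the admissible part of $\{U\le|v|\le U+1\}$ by $O(U^{e(1+K)})$ cubes of side $U^{-K}$, and choose a point of that part in each cube. If $Z_N\ge1$ somewhere in a cube, then either $Z_N^{1/k}\ge1/2$ at the chosen point, or $Z_N^{1/k}$ oscillates by at least $1/2$ on the cube. Bound the first event by \eqref{aff}, and the second by \eqref{holder} and Kolmogorov's chaining inequality. This gives
\[
P(U\le|\hat v|\le U+1)\le CU^{e(1+K)}\bigl\{\exp(-cU^{(1-b_*)/2})+U^{8k-K\mu k}\bigr\}.
\]
Since $K$ is arbitrary, the tails of $\hat v$ decay faster than every power, uniformly in large $N$.

The limit process in (a) is continuous and tends to $-\infty$ at infinity. Its increments between distinct points have positive variance, so its maximizer is almost surely unique (Kim and Pollard~\cite{KP}, Lemma~2.6). By self-similarity, the maximizer has the law stated in (b). The argmax theorem and the tail bound prove (b).

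\emph{Optimality.} The limit of $Z_N(v)$ is positive and has mean 1. So $P_{N,p_N(v)}$ and $P_{N,p_N}$ are mutually contiguous, which proves the first claim in (c). If $H=1$, then (a) states local asymptotic normality. The pair $(Z_N,\hat v)$ converges jointly. By Le Cam's third lemma, $\hat v-v$ converges under $p_N(v)$ to $\mathcal N(0,\operatorname{diag}(\I,\Lambda)^{-1})$, for every $v$. This is regularity with the smallest possible covariance matrix; see van der Vaart~\cite{vV}, Chapter~8.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Since $a\ge2$, Theorem~\ref{t1}(b) allows us to work under the limiting model. Fix $c_0>0$, and call $s$ \emph{good} if
\[
\operatorname{dist}(ls/m,\Z)\ge c_0/\{l\log^2(l+1)\},\qquad 1\le l\le N .
\]
Among $m$ consecutive values of $s$, at most $2my+\gcd(l,m)$ have $\operatorname{dist}(ls/m,\Z)<y$. The sum $\sum_{l\le N}\gcd(l,m)$ is at most $N$ times the number of divisors of $m$, which is $o(m)$ because $m\ge N^{1+\ep}$. Thus the proportion of values that are not good is at most $Cc_0+o(1)$.

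Every sequence of good values has a subsequence along which $s/m$ converges. Filling in the other indices with its limit gives a generic sequence. By Theorem~\ref{t2}(b), $m\hat z-s=O_P(m/\nu_N)$, uniformly over good $s$. Letting $c_0\to0$ proves the first claim.

If $m/\nu_N$ does not tend to zero, pass to a subsequence along which $\nu_N/m$ is bounded. Replacing a good $s$ by $s+1$ changes $\al$ by $O(1/\nu_N)$. By Theorem~\ref{t2}(a), the two laws are contiguous along every sequence of good values. Hence the sum of the error probabilities of any estimator at $s$ and $s+1$ is bounded away from zero, uniformly over good $s$. For small $c_0$ at least half of the values are good, so the average error probability does not tend to zero.
\end{proof}

\end{document}
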